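\documentclass{siamltex}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ba}{\bar a}
\newcommand{\ta}{\tilde a}
\newenvironment{remark}{\par\noindent{\sc Remark.}\ }{\par}

\title{Almost sure hyperbolicity of Lorenz maps and typical mixed-mode oscillations in a neuron model with resets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixed-mode oscillations (MMOs) of bidimensional integrate-and-fire neurons are governed by Lorenz maps whose derivative is infinite at the discontinuity but may be small elsewhere. Such maps are in general neither expanding nor order-preserving. We prove that in translation families of these maps, Lebesgue almost every parameter is uniformly hyperbolic, provided that the Schwarzian derivative is nonnegative and the exponent of the singularity is below a universal constant. Thus, on an open set of parameters of full measure, almost every orbit converges to one of finitely many periodic attractors or is distributed according to a unique absolutely continuous invariant measure. This is the finiteness of attractors conjectured by Palis, for these families. The proof shows that a failure of expansion consumes nearly all of the nonlinearity of the map, whereas a typical parameter wastes a definite part of it. For the neuron, the result gives firing rates and MMO frequencies, with any number of small oscillations between spikes. The condition on the exponent holds whenever adaptation is slow, and the condition on the Schwarzian derivative is automatic near a saddle loop.
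\end{abstract}

\noindent{\bf Running title.} Almost sure hyperbolicity and typical MMOs

\section{Introduction}

Nonlinear integrate-and-fire neurons with adaptation combine a planar differential equation with a reset at each spike \cite{BG,Izh,TB}. Rubin, Signerska-Rynkowska, Touboul and Vidal \cite{RSTV} showed that they produce mixed-mode oscillations (MMOs), in which spikes alternate with small oscillations, when the reset line crosses the stable manifold of a saddle. They encoded these patterns by a discontinuous interval map and applied rotation theory to it. When the branches of the map overlap, a whole interval of rotation numbers may coexist, and yet simulations often display only one. Two explanations are proposed in \cite{RSTV}, an attracting periodic orbit and an absolutely continuous invariant measure, and the question is left open, as is the frequency of the various oscillations when the map has several discontinuities.

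Whether these two explanations account for almost every parameter is an instance of the conjecture of Palis \cite{Palis} that a typical system has finitely many attractors, whose statistics describe almost every orbit. In this article we (i) reduce the piecewise increasing regime of the model, with any number of discontinuities, to a Lorenz map, (ii) prove that almost every member of a translation family of such maps is uniformly hyperbolic, under two hypotheses that involve no expansion, and (iii) deduce the statistics of typical MMOs. The two hypotheses are a nonnegative Schwarzian derivative and a sufficiently small exponent at the singularity.

The dichotomy between periodic and stochastic behavior is known for almost every quadratic map \cite{Lyu} and in nontrivial analytic families of unimodal maps \cite{ALM}, through complex analytic methods. For circle maps and maps with a gap, irrational rotation numbers occupy a null set of parameters in various families \cite{Boyd,Keener,Swiatek,Veerman}, but these results rest on the preservation of the cyclic order. Without that order, absolutely continuous measures have been obtained under assumptions of expansion \cite{HK,Rychlik} or of summability along singular orbits \cite{ALV}, or for a set of parameters of positive measure \cite{LT}. Ma\~n\'e's theorem \cite{Mane} gives expansion away from the singularity. Its extension by Homburg \cite{Homburg} concerns continuous maps with bounded derivative. The density theorem of Martens and de Melo \cite{MM} and the finiteness of nonperiodic attractors proved in \cite{BPP} do not estimate the measure of the exceptional parameters. To our knowledge, no statement about almost every parameter was available for overlapping Lorenz maps with infinite derivative, outside the expanding case.

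The difficulty is that a singularity $|x|^\xi$ with $\xi<1$ has positive Schwarzian derivative. The usual Koebe principle therefore fails, and an orbit that passes near the singularity at many scales can be strongly contracted on balance. The inverses of circle maps with a flat interval \cite{GJSTV} are examples. We do not bound the distortion. Instead we keep an exact account of it along the tree of preimages of the discontinuity, using cross-ratios \cite{dMvS} and the cutting structure that underlies Hofbauer's Markov diagrams \cite{Hof}. Down to scale $e^{-L}$, a failure of expansion requires a total loss $L$, and at most $(1+\xi)L$ is available. We then show that for almost every parameter too much of this supply is wasted. This second step counts favorable parameter intervals over all scales, in the spirit of mean porosity \cite{KR}.

Section~\ref{sec:model} introduces the model and its Lorenz map and states the results. Section~\ref{sec:tree} establishes the account at a fixed parameter, and section~\ref{sec:param} studies its dependence on the parameter. The theorems are proved in section~\ref{sec:proof}, and their limitations are discussed in section~\ref{sec:disc}.

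\section{Hybrid neuron model and its Lorenz map}\label{sec:model}

We consider the model of \cite{RSTV},
\begin{equation}\label{eq:model}
\dot v=F(v)-w+I,\qquad \dot w=\eps(bv-w),
\end{equation}
with $0<\eps<b$. The function $F$ is $C^\infty$, strictly convex and superquadratic at $+\infty$, so that $w$ has a finite limit when $v$ blows up. This event is a spike, and it is followed by the reset $(v,w)\mapsto(v_R,\gamma w+d)$, where $\gamma>0$. We assume that \eqref{eq:model} has two equilibria. The right one, at $v=v_+$, is a saddle with eigenvalues $-\mu<0<\nu$. With $\theta=F'(v_+)>b$ we have $\nu-\mu=\theta-\eps$ and $\mu\nu=\eps(\theta-b)$. Whatever $F$ and $I$ are, it follows that
\begin{equation}\label{eq:index}
\xi:=\frac\mu\nu\le\frac{\eps(\theta-b)}{(\theta-\eps)^2}\le\frac{\eps}{4(b-\eps)}.
\end{equation}

Let $\Sigma$ be the part $w<w^*:=F(v_R)+I$ of the reset line, which is transverse to the flow. Let $w_1$ be its lowest intersection with the stable manifold of the saddle. MMOs arise in the following configuration. A trajectory starting on $\Sigma$ at $w<w_1$ spikes directly, with a limit value $\varphi(w)$ of the adaptation variable. A trajectory starting in an interval $(w_1,\bar w)$ makes one small oscillation and returns to $\Sigma$ at a point $P(w)<w$. Here $\bar w=w^*$ if the stable manifold spirals out of an unstable focus. If it spirals out of an unstable cycle that crosses $\Sigma$, then $\bar w$ is the crossing point.

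We record both kinds of returns to $\Sigma$ in the single map
\begin{equation}\label{eq:neuronmap}
f_d(w)=\begin{cases}\gamma\varphi(w)+d,& w<w_1,\\ P(w),& w_1<w<\bar w.\end{cases}
\end{equation}
The itinerary of an orbit of $f_d$ is its MMO signature. The adaptation map of \cite{RSTV} is $\gamma\varphi\circ P^j+d$ on the points that make $j$ small oscillations. Its discontinuities below $\bar w$ are the iterated preimages of $w_1$ under $P$, whereas $f_d$ has only one.

After moving the discontinuity to the origin, we are led to the following conditions.
\begin{description}
\item[(L1)] The map $f$ is $C^3$ on $(x_-,0)\cup(0,x_+)$, with $f'>0$. There are $\xi\in(0,1)$ and $A_\pm>0$ such that $f'(x)\sim A_\pm\xi|x|^{\xi-1}$ as $x\to0^\pm$.
\item[(L2)] The Schwarzian derivative $Sf=f'''/f'-\frac32(f''/f')^2$ is nonnegative.
\item[(L3)] We have $f_d=f+\kappa_-d$ for $x<0$ and $f_d=f+\kappa_+d$ for $x>0$, where $\kappa_\pm\ge0$ are not both zero. A branch that does not move with $d$ has no fixed point of multiplier one.
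\end{description}
We write $\alpha=f_d(0^-)$ and $\beta=f_d(0^+)$, and let
\[
\D=\{d:\ x_-<\beta<0<\alpha<x_+,\ f_d(\beta)>\beta,\ f_d(\alpha)<\alpha\}.
\]
For $d\in\D$ the interval $[\beta,\alpha]$ is invariant. For the neuron, the point called $\beta$ in \cite{RSTV} is our $f_d(\beta)$, and $\D$ corresponds to the monotonicity and invariance conditions (C2) and (C3) of that paper.

\begin{definition}
The map $f_d$ is \emph{hyperbolic} if it has finitely many attracting periodic orbits in $[\beta,\alpha]$, all with multiplier less than one, and if for some $N$ we have $Df_d^N>2$ outside their basins, wherever $f_d^N$ is defined in $[\beta,\alpha]$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a universal constant $\xi_0>0$ such that, for every family satisfying {\bf(L1)}--{\bf(L3)} with $\xi\le\xi_0$, the hyperbolic parameters form an open subset of $\D$ of full Lebesgue measure.

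For each of them, $f_d$ has at most one absolutely continuous invariant probability measure on $[\beta,\alpha]$. Almost every point either converges to an attracting periodic orbit or is typical for this measure. When it exists, the measure has a bounded density and a positive Lyapunov exponent.
\end{theorem}

\begin{remark}
The theorem applies to the standard family $d+\operatorname{sign}(x)(A|x|^\xi-1)$, $0<A<2$. Near $d=0$ its branches overlap if $A>1$, and its derivative at the ends of $[\beta,\alpha]$ is close to $A\xi$, far below one.
\end{remark}

\begin{theorem}\label{thm:neuron}
Consider the neuron model with $\eps\le\xi_0b$, and fix $\gamma>0$.
\begin{enumerate}
\item Assume that $S\varphi\ge0$ on $(x_-,w_1)$ and $SP\ge0$ on $(w_1,x_+)$, where $x_+\le\bar w$. Then, for $d$ in an open subset of $\D$ of full measure, almost every initial condition in $[\beta,\alpha]$ has a firing rate, and every finite block has a frequency in its MMO signature. These statistics are those of one of finitely many stable periodic patterns or of a single chaotic attractor.
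\item Assume that for $I=I_0$ the saddle has a homoclinic loop crossing $\Sigma$. Then the assumption of item 1 holds, with $x_-<\beta$ and $x_+=\bar w$, for all $I$ near $I_0$ such that $\beta<w_1$.
\end{enumerate}
\end{theorem}

Near a loop, $\bar w$ is a fixed point of $P$. For small $\gamma$, the point $\alpha$ sweeps all of $(w_1,\bar w)$ as $d$ ranges over $\D$. Item 2 thus covers adaptation maps with arbitrarily many discontinuities, with no assumption on the Schwarzian derivative.

\section{The preimages of the discontinuity}\label{sec:tree}

Throughout the proofs, $\xi$ is smaller than a universal constant, and
\[
\eta=\sqrt\xi,\qquad K=\tfrac12\log\Big(1+\frac1{6\eta}\Big).
\]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide \emph{universal} constants, which in particular do not depend on $\xi$. The terms $O(1)$ may depend on the family and on $d$, but not on the scale $\delta=e^{-L}$. When $d\in\D$ is fixed we write $f$ for $f_d$.

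Condition {\bf(L2)} is preserved by composition, and it says that $(G')^{-1/2}$ is concave for every branch $G$ of an iterate. Comparing this concave function with its chord gives
\begin{equation}\label{eq:pair}
|G(x)-G(y)|\le|x-y|\sqrt{G'(x)G'(y)}.
\end{equation}
Since the theorem is local in $d$, we may change $f$ outside a neighborhood of $[\beta,\alpha]$. We continue $(f')^{-1/2}$ on each side as a concave function that is eventually affine and reaches zero. The branches are then M\"obius near the new ends $x_\pm$, and their images are $(-\infty,\alpha)$ and $(\beta,\infty)$.

\subsection{Two kinds of loss}

A \emph{node} of order $n\ge1$ is a point $z$ with $f^n(z)=0$. Its \emph{orbit} is $z,\dots,f^{n-1}(z)$. Its \emph{cylinder} $T(z)$ is the maximal open interval around $z$ on which $f^n$ is defined. If $T^\pm(z)$ are the components of $T(z)\setminus\{z\}$, we define the \emph{radius} $h(z)$ and the \emph{reach} $\ell(z)$ by
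\[
\frac1{h(z)}=\frac1{|T^-(z)|}+\frac1{|T^+(z)|},\qquad \ell(z)=Df^n(z)\,h(z).
\]
The reach is the scale at which $f^n$ covers the discontinuity with bounded distortion.

A \emph{cut} is a node of order at least two whose cylinder has $0$ as an endpoint. We describe the left cuts, which are the negative ones. All definitions and statements carry over to the right cuts through the symmetry $(x,d)\mapsto(-x,-d)$. The left cuts form a finite or infinite sequence $z_1<z_2<\cdots$ with increasing orders, and $T(z_k)=(z_{k-1},0)$, where $z_0$ has order one. For a left cut $z$ of order $n+1$ we write
\[
f(z)=\alpha-a,\quad T(f(z))=(\alpha-\ba,\alpha+r),\quad D=Df^n(f(z)),\quad \sigma=\log(\ba/a).
\]
Thus $\ba$ is the value of $a$ for the preceding cut. We call $\sigma$ the \emph{size} of the cut.

Define $\chi(y)>0$ by $f(-\chi(y))=\alpha-y$. Then $\chi(y)\sim(y/A_-)^{1/\xi}$, and so
\begin{equation}\label{eq:chi}
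\chi\big((1+\eta/2)y\big)\ge\xi^{-10}\chi(y)\qquad\text{for small }y.
\end{equation}
The cuts for which $a$ exceeds a fixed threshold have bounded total size. They contribute $O(1)$ to all the sums over cuts below, so we may always assume that $a$ is small.

\begin{lemma}\label{lem:loss}
For each node of order at least two, $\log\ell(f(z))-\log\ell(z)=s(z)+t(z)$, where $s$ and $t$ are nonnegative and have the following properties.
\begin{enumerate}
\item $\sum_{|z|\ge\delta}s(z)\le(1-\xi)L+O(1)$.
\item $t$ vanishes except at cuts, where $t=\log\frac{1+r/a}{1+r/\ba}\le\sigma$. The cuts with $|z|\ge\delta$ have total size at most $2\xi L+O(1)$.
\item A cut satisfies $s\ge K\min(1,2\sigma/\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y$ on the same side of $0$, let
\[
k(x,y)=\partial_x\partial_y\log\frac{f(x)-f(y)}{x-y}=\frac{f'(x)f'(y)}{(f(x)-f(y))^2}-\frac1{(x-y)^2}.
\]
By \eqref{eq:pair}, $k\ge0$. Let $s(z)$ be the integral of $k$ over $T^-(z)\times T^+(z)$. Integration shows that $e^{s(z)}f'(z)h(z)$ is the radius of $f(z)$ computed in the interval $f(T(z))$. This interval equals $T(f(z))$ unless $z$ is a cut. For a left cut it equals $(\alpha-\ba,\alpha)$, which gives the formula for $t$. The sizes of the cuts telescope, and $\alpha-f(-\delta)\sim A_-\delta^\xi$. This proves item 2.

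If the cylinders of two distinct nodes meet, then one of them lies in one of the two halves of the other. The rectangles $T^-\times T^+$ are therefore disjoint. Those with $z\le-\delta$ lie in the region $\{x<y<0,\ x<-\delta\}$. The integral of $k$ over the part $y<-\delta$ of this region is $\frac12\log f'(-\delta)+O(1)$. The integral over the rest is $\log\frac{\alpha-f(-\delta)}{\delta f'(-\delta)}+O(1)=O(1)$. Adding the two sides gives item 1.

Finally, let $z=z_k$ be a left cut, and let $x=e^{q-2}z$ with $2\le q\le 2+1/(20\xi)$. By {\bf(L1)}, as $z\to0$,
\[
|x|\int_{e^{-2}z}^0k(x,y)\,dy=\frac{\xi}{1-e^{-\xi q}}-\xi-\frac1{e^q-1}+o(1)\ge\frac1{2q}.
\]
Moreover $\log(z_{k-1}/z_k)\ge\frac2{3\xi}\min(\sigma,\frac1{20})$. Integrating in $x$ yields
\[
s\ge\tfrac12\log\Big(1+\frac{\min(\sigma,1/20)}{3\xi}\Big).
\]
The right side is concave and nondecreasing in $\sigma$, and it equals $K$ at $\sigma=\eta/2$.
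\end{proof}

\subsection{Maps that fail to expand}

We will see in section~\ref{sec:proof} that, outside a null set of parameters, a map that is not hyperbolic has the following property.
\begin{description}
\item[(N)] For every small $\delta$, there is a node $z$ whose orbit avoids $(-\delta,\delta)$ and such that $\ell(z)\le\xi^{-2}\delta$.
\end{description}
This requires a loss $L-O(1)$ along a single orbit, and so it leaves little room for losses elsewhere. The next definition identifies two ways in which loss is wasted.

\begin{definition}
A node is \emph{expanding} if $\ell(z)>\xi^{-2}|z|$. A left cut is \emph{open} if $r\ge a/4$. Its \emph{parent} is the next left cut in its orbit, if there is one, and $a^-$ denotes the value of $a$ for the parent. A left cut is \emph{detached} if it has no parent or if $a^-\ge(1+\eta)\ba$.
\end{definition}

For a left cut we have $\ell=Df'(z)h(z)$, where $D$ is the number defined above, and {\bf(L1)} gives $f'(z)h(z)\gtrsim\xi\min(a,\ba-a)$. Hence
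\begin{equation}\label{eq:nonexp}
D\min(a,\ba-a)\lesssim\xi^{-3}\chi(a)\qquad\text{if the cut is not expanding.}
\end{equation}

\begin{proposition}\label{prop:budget}
Assume {\bf(N)}. The cuts with $|z|\ge\delta$, on both sides, satisfy
\begin{gather}
\sum_{\text{\rm open, not expanding}}t\ \ge\ \tfrac35\xi L-O(1),\label{eq:need}\\
\#\{\text{\rm expanding cuts with }\sigma\ge\eta\}+\sum_{\text{\rm detached}}\min(1,\sigma)\ \le\ \frac{3\xi L}K+O(1).\label{eq:waste}
\end{gather}
\end{proposition}

\begin{proof}
Apply {\bf(N)} at scale $e^{-\lambda}$, for large $\lambda\le L$. The reach is nondecreasing along an orbit, and it is bounded below at order one. So there is a node $z$ with
\[
|z|\ge e^{-\lambda},\qquad \ell(z)\le\xi^{-2}e^{-\lambda}<\ell(f(z)).
\]
This node is not expanding, and the values of $\lambda$ for which it can occur lie in an interval of length $s(z)+t(z)$. The sum of $s+t$ over the nodes with $|z|\ge\delta$ that are not expanding is therefore at least $L-O(1)$. By Lemma~\ref{lem:loss},
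\begin{equation}\label{eq:cover}
\xi L+\sum_{\text{expanding}}s-O(1)\le\sum_{\text{not expanding}}t\le2\xi L+O(1).
\end{equation}
A cut that is not open has $t=\int_a^{\ba}\frac{r\,dy}{y(y+r)}\le\sigma/5$, which gives \eqref{eq:need}. By \eqref{eq:cover} and item 3 of the lemma, the first term of \eqref{eq:waste} is at most $\xi L/K+O(1)$.

Now let $\mathcal O$ be the orbit given by {\bf(N)} at scale $\delta$. The sum of $s+t$ over $\mathcal O$ is at least $L-O(1)$. Hence the cuts outside $\mathcal O$ satisfy $\sum s\le\xi L+O(1)$, and they contribute at most $\xi L/K+O(1)$ to the sum in \eqref{eq:waste}. Suppose that a detached left cut belongs to $\mathcal O$ and has a parent. The left cuts strictly between it and its parent lie outside $\mathcal O$. Their total size is $\log(a^-/\ba)\ge\eta/2$, so their losses $s$ add up to at least $K$. These groups are disjoint for different cuts of $\mathcal O$. The same holds on the right, so $\mathcal O$ contains at most $\xi L/K+O(1)$ detached cuts.
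\end{proof}

\section{Dependence of the cuts on the parameter}\label{sec:param}

The aim of this section is to show that, for almost every $d$, the left side of \eqref{eq:need} is at most a universal multiple of the left side of \eqref{eq:waste}, up to $O(1)$. All cuts in this section are left cuts.

\subsection{Lowering the parameter}

Let $z$ be an open cut of $f_d$ of order $n+1$. A \emph{frame} for it is an interval $(\alpha-\ta,\alpha+\ta/12)$ with $a<\ta\le\min(\ba,12r)$. For instance, one can take $\ta=\min(\ba,3a)$. We give the point $\alpha-y$ of the frame the M\"obius coordinate
\[
u=\frac{\ta-y}{y+\ta/12}\in(0,\infty).
\]
The point $\alpha$ has coordinate $12$. For $0\le y<\ta$ we have $u\asymp1-y/\ta$ and $|du/dy|\asymp1/\ta$. Let $u_z$ be the coordinate of $f_d(z)$, and put $G_j(u)=f_d^j(\alpha-y)$ for $0\le j\le n$. Since $(G_j')^{-1/2}$ is positive and concave on a half-line,
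\begin{equation}\label{eq:G}
G_j'\text{ is nonincreasing and }u^2G_j'\text{ is nondecreasing.}
\end{equation}

Orbits of $f_{d-\Delta}$, $\Delta\ge0$, can be followed in this frame. Let $\kappa_j\in\{\kappa_-,\kappa_+\}$ correspond to the side of $f_d^j(z)$. Define
\[
u_0=u,\qquad G_j(u_{j+1})=G_j(u_j)-\kappa_j\Delta,\qquad E(u,\Delta)=u_{n+1},
\]
as long as these equations have positive solutions. The point at distance $y$ to the left of $f_{d-\Delta}(0^-)$ then has the same itinerary as $f_d(z)$, and its $j$-th image under $f_{d-\Delta}$ is $G_j(u_{j+1})$. Its $n$-th image has the sign of $E-u_z$. The function $E$ increases with $u$, decreases with $\Delta$, and tends to $0$ where it ceases to be defined. Since $\kappa_0+\kappa_1>0$, this happens at some $\Delta=O(\ta)$.

\begin{lemma}\label{lem:drift}
Wherever $E$ is defined,
\[
E^2/u^2\le\partial_uE\le1,\qquad \Delta|\partial_\Delta E|\le\min\big(u-E,\ 4u\sqrt{\partial_uE}\big).
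\]
\end{lemma}

\begin{proof}
Let $g_j=\partial u_j/\partial u$ and $g=g_{n+1}$. By \eqref{eq:G}, the ratio $g_{j+1}/g_j=G_j'(u_j)/G_j'(u_{j+1})$ lies between $u_{j+1}^2/u_j^2$ and $1$. This gives the first claim, and also $\sqrt{g_j}\ge\frac12(u_j/u+\sqrt g)$. By \eqref{eq:pair},
\[
\Delta|\partial_\Delta E|=\sum_{j=0}^n\frac{G_j(u_j)-G_j(u_{j+1})}{G_j'(u_{j+1})}\,\frac{g}{g_{j+1}}\le\sum_{j=0}^n\frac{g\,(u_j-u_{j+1})}{\sqrt{g_jg_{j+1}}}.
\]
This is at most $u-E$, because $g\le g_j$. It is also at most
\[
4gu\sum_{j=0}^n\Big(\frac1{u_{j+1}/u+\sqrt g}-\frac1{u_j/u+\sqrt g}\Big)\le4u\sqrt g .
\]
\end{proof}

The \emph{age} $\tau$ of the cut is defined by $E(12,\tau)=u_z$, and $c=d-\tau$ is its \emph{birth parameter}. At $c$, the orbit of $\alpha$ lands on $0$ at time $n$. There are countably many birth parameters, and each one determines the itinerary of its cut. Among the cuts of $f_d$, those closer to $0$ are younger.

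For $d'\in(c,d]$, the equation $E(u,d-d')=u_z$ defines a cut of $f_{d'}$ with the same itinerary, which we regard as the same cut. Its data are denoted $a(d')$, $\ba(d')$, and so on. At $d'=c$ we have $a(c)=0$, and we write $a_c=\ba(c)$. Iterates with a given itinerary increase with both the point and the parameter. Hence $a$, $\ba$ and $a^-$ do not increase as $d'$ decreases, while $r$ does not decrease, and the cut remains open. The position of the parent in the orbit does not change: an iterate of $z$ is a left cut exactly when its itinerary is an initial segment of that of $z$, of length at least two.

Lemma~\ref{lem:drift} has two immediate consequences. The values of $u$ with $0<E<u_z$ form an interval of length at least $u_z$, so
\begin{equation}\label{eq:gap}
\ba(d')-a(d')\gtrsim\ta-a\qquad(c\le d'\le d).
\end{equation}
Moreover,
\begin{equation}\label{eq:sublin}
\big(12-E(12,\Delta)\big)/\Delta\quad\text{is nonincreasing in }\Delta.
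\end{equation}

\subsection{Flat cuts}

Let $\T$ be the set of parameters for which the orbit of $\alpha$ never hits $0$ and some iterate maps an interval $[x^*,0)$ continuously into a compact subset of itself. For $d\in\T$, the left cuts have bounded total size. We say that a cut is \emph{flat} if there is $y$ such that
\[
a\le y\le(1-\eta)a_c,\qquad r\ge y/4,\qquad Dy\le\xi^3\chi\big((1+\eta/2)y\big).
\]

\begin{lemma}\label{lem:flat}
Almost every $d\in\D$ has only finitely many flat cuts.
\end{lemma}

\begin{proof}
We show that, for a small universal $\theta>0$, a flat cut satisfies
\begin{equation}\label{eq:trapwindow}
(c-\theta\eta^2\tau,\,c)\subset\T.
\end{equation}
This suffices. Flat cuts have $\sigma\ge\eta$, so if $d$ has infinitely many of them, then $d\notin\T$ and their ages tend to zero. By \eqref{eq:trapwindow}, $d$ is then not a density point of the complement of $\T$.

Use the frame $\ta=(1+\eta)y$, for which $u_z\gtrsim\eta$. Let $d'=d-\Delta$ lie in the interval \eqref{eq:trapwindow}. In the rest of the proof, $\alpha$ refers to $d'$. By \eqref{eq:sublin}, $u_z/2\le E(12,\Delta)<u_z$. Together with \eqref{eq:G} and Lemma~\ref{lem:drift}, this gives
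\[
0<-f_{d'}^n(\alpha)\lesssim Dy,\qquad Df_{d'}^n(\alpha)\lesssim D.
\]
Let $V(y')=\sum_{j=0}^n\kappa_j/Df_{d'}^j(\alpha-y')$. This is the rate at which $y'$ must vary with $d'$ in order to keep $f^n_{d'}(\alpha-y')$ fixed. By Lemma~\ref{lem:drift} at $u=12$,
\[
V(0)\asymp y\,|\partial_\Delta E|/\partial_uE\lesssim y/(\eta\tau).
\]
The branches $f_{d'}^j$ extend at least $y/4$ to the right of $\alpha$. Concavity therefore gives $V(y')\lesssim V(0)$ for the points of their domain with $0\le y'\le2y$.

Start from $y'=(1+\eta)y<a_c$ at the parameter $c$, and lower the parameter while keeping the $n$-th image fixed. The intermediate images move to the right and stay to the left of those of $\alpha$, so the itinerary persists as long as $y'>0$. If $\theta$ is small, $y'$ remains above $(1+3\eta/4)y$. Thus $f_{d'}^n$ is defined on $[\alpha-(1+3\eta/4)y,\alpha]$. By concavity, the image of $[\alpha-(1+\eta/2)y,\alpha]$ has length $\lesssim Dy/\eta$. Since the cut is flat, $f_{d'}^{n+1}$ maps $[-\chi((1+\eta/2)y),0)$ into a compact subset of itself.
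\end{proof}

\subsection{Windows of parameters}

We call an open cut \emph{deep} if $a\le(1-\eta)a_c$. A deep cut has $\sigma\ge\eta$. If it is not expanding, then it is flat with $y=a$, by \eqref{eq:chi} and \eqref{eq:nonexp}. Define the \emph{penalty} of a cut by
\[
p=\begin{cases}1&\text{if it is deep},\\ \min(1,\sigma)&\text{if it is open and detached, but not deep},\\0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:flat}, for almost every $d$ the penalties add up to at most the left side of \eqref{eq:waste} plus $O(1)$.

Let $\vartheta=e^{-24/\eta}$. To a birth parameter $c$ we attach two kinds of \emph{windows} of generation $j$, each with a \emph{height} $q$.
\begin{itemize}
\item If the cut born at $c$ exists and is open on $(c,c+2^{-j}]$, then $(c+2^{-j-1},c+2^{-j}]$ is a window. Its height is the infimum, over the window, of the penalty of this cut.
\item If $(c-2^{-j},c)\subset\T$, then $(c-2^{-j},c-2^{-j-1}]$ is a window of height $1/\vartheta$.
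\end{itemize}
Let $\pi_j=\sum q_W{\bf 1}_W$, where the sum is over the windows $W$ of generation $j$.

\begin{lemma}\label{lem:overlap}
The functions $\pi_j$ are bounded by a constant that depends only on $\xi$.
\end{lemma}

\begin{proof}
The windows of the second kind are disjoint, since $\T$ contains no birth parameter. Consider two open cuts $z<z'$ of $f_d$, with ages $\tau/2\le\tau'<\tau$. By \eqref{eq:sublin} in a frame of $z$, the $n$-th image of $f_{d-\tau'}(0^-)$ under $f_{d-\tau'}$ is $f_d^n(\alpha-y)$ with $y\gtrsim a$. In a frame of $z'$, the sequence $u_j$ decreases from $12$ to $u_{z'}$, so $y\le a'$. Thus $a'\gtrsim a$, and the cuts in $(z,z']$ have total size $\lesssim1$. It remains to note that $p\le\min(1,\sigma/\eta)$.
\end{proof}

The following proposition charges each term of \eqref{eq:need} to a nearby window. It uses the weights
\[
\varpi_l=2^{-l/2}+\eta\min(1,2^{-l}/\vartheta),\qquad l\ge0.
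\]
They decay exponentially, and $\sum_l\varpi_l\lesssim1$ because $\eta\log(1/\vartheta)=24$.

\begin{proposition}\label{prop:charge}
Let $d\notin\T$. Consider an open cut of $f_d$ that is neither expanding nor flat, with age $\tau\in(2^{-m},2^{1-m}]$. For some $l\ge0$, there is a window of generation $m+l$ attached to its birth parameter whose height satisfies $t\lesssim q\,\varpi_l2^{-l}$.
\end{proposition}

\begin{proof}
If $p\ge q$ on an interval $(c,c+X]$ with $X\le\tau$, then this interval contains a window of height at least $q$ with $2^{-l}\asymp X/\tau$. We look for such an interval, or for an interval in $\T$ that ends at $c$.

The cut is not deep, so $y_0:=(1-\eta)a_c<a$. Use the frame $\ta=\min(\ba,3a)$, and put
\[
\iota=1-a/\ta\asymp u_z,\qquad \upsilon=1-y_0/\ta>\iota.
\]
We first check that $t\lesssim\iota$. This is clear if $\sigma\le1$. Otherwise $\iota\ge1/2$. Applying \eqref{eq:gap} in the largest frame gives $\min(\ba,12r)-a\lesssim a_c<2a$, whence $t\lesssim1$. It is therefore enough to bound $\iota$.

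Define $X$ by $a(c+X)=y_0$, so that $p=1$ on $(c,c+X]$. Along the curve $E(u,\Delta)=u_z$, Lemma~\ref{lem:drift} gives $\Delta\,du/d\Delta\le4u^2/u_z$. We integrate this from $\Delta=\tau-X$, where $u\asymp\upsilon$ and $12-u\asymp1-\upsilon$, to $\Delta=\tau$, where $u=12$. Since $1-\upsilon\gtrsim\iota$ by \eqref{eq:gap}, we obtain
\begin{equation}\label{eq:X}
X\gtrsim\tau\,\frac\iota\upsilon\,\max(\iota,1-\upsilon).
\end{equation}
This estimate holds for every open cut that is not deep.

{\it Case 1: $\upsilon\le10\iota$.} Then $X\gtrsim\tau$ by \eqref{eq:X}, and we are done.

In the remaining cases $\iota<\upsilon/10$, so $\ta=\ba$. Let $U=1-a_c/\ba$, and note that $\max(U,\eta)\le\upsilon\le U+\eta$.

{\it Case 2: $U\ge20\eta$.} We first show that the parent, if it exists, satisfies
\begin{equation}\label{eq:parent}
a^-(c)\ge\ba/(1+\eta).
\end{equation}
Write the parent as $f_d^{j+1}(z)$, so that $G_j<0$ on the frame. At the parameter $c$, the $j$-th image of $\alpha$ is $-\chi(a^-(c))$. By monotonicity, $|G_j(12)|\le\chi(a^-(c))$. By \eqref{eq:G}, $|G_j(u)|\le12|G_j(12)|/u$ for $u\le12$. Let $y=\ba/(1+\eta/3)$, whose coordinate is $u\asymp\eta$. If \eqref{eq:parent} failed, then \eqref{eq:chi} would give $\chi(y)\ge\xi^{-10}\chi(a^-(c))$. The map $f_d^{j+1}$ would then send $[-\chi(y),0)$ into a compact subset of itself, contrary to $d\notin\T$.

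Let $R$ be the interval of coordinates $u$ for which $U/2\le1-y/\ba\le3U/4$. Then $|R|\asymp U$, and $u_z<u\lesssim U$ on $R$. These points have $y>a_c$, so $E(u,\Delta)$ decreases to $0$ by the time $\Delta$ reaches $\tau$. Let $w(\Delta)$ be the length of the set of $u\in R$ with $0<E(u,\Delta)<u_z$. If $w$ vanishes on $(0,\tau/2]$, then Lemma~\ref{lem:drift} and the Cauchy--Schwarz inequality in $u$ give
\[
u_z|R|=\iint_{u\in R,\ 0<E<u_z}|\partial_\Delta E|\,du\,d\Delta\lesssim\frac U\tau\int_0^\tau\sqrt{u_zw(\Delta)}\,d\Delta.
\]
Since $(1-\Delta/\tau)^{-3/4}$ is integrable, there is $\Delta<\tau$ with $\iota\lesssim w(\Delta)(1-\Delta/\tau)^{3/2}$, and we set $w=w(\Delta)$. If instead $w(\Delta)>0$ for some $\Delta\le\tau/2$, we take this $\Delta$, set $w=\iota$, and use \eqref{eq:gap}. In both situations $w\lesssim1$, and the parameter $d'=d-\Delta$ satisfies
\[
a(d')\le(1-U/2)\ba,\qquad \ba(d')-a(d')\gtrsim w\ba,\qquad \iota\lesssim w\Big(\frac{d'-c}\tau\Big)^{3/2}.
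\]

Suppose that $\ba(d')\le\ba/(1+\eta)^2$. Then the cut is detached on $(c,d']$, by \eqref{eq:parent}. Its size there is $\gtrsim w$, by \eqref{eq:gap} applied at $d'$ with the frame $\ba(d')$. Hence $p\gtrsim w$ on $(c,d']$, as required. Otherwise, either the cut is deep at $d'$, or $\iota(d')\ge2U/5\ge\upsilon(d')/10$. Using \eqref{eq:X} at $d'$ in the latter case, we find $X\gtrsim d'-c$, and thus $\iota\lesssim(X/\tau)^{3/2}$.

{\it Case 3: $U<20\eta$.} Now $\eta\le\upsilon\le21\eta$, and \eqref{eq:X} gives $\iota\lesssim\eta X/\tau$. We may assume that $X\le\tau/2$. Let $y_1=y_0-\eta\ba$, and let $R$ be the interval of coordinates of the points with $y_1\le y\le y_0$. Thus $|R|\asymp\eta$, and $u\asymp\eta$ on $R$. The region
\[
\{(u,\Delta):\ u\in R,\ (1-\vartheta)u_z<E(u,\Delta)<u_z\}
\]
projects onto an interval $\tau-X<\Delta<\tau-X+Y$. Integrating $|\partial_\Delta E|$ over it as in Case 2, we get
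\[
\vartheta u_z|R|\lesssim\frac{\eta Y}\tau\sqrt{\vartheta u_z|R|},\qquad\text{that is,}\qquad \iota\lesssim\frac\eta\vartheta\Big(\frac Y\tau\Big)^2.
\]
If $Y\le2X$, then $\iota\lesssim\eta\,(X/\tau)\min(1,X/(\vartheta\tau))$, which is the desired bound.

If $Y>2X$, let $\tau<\Delta<\tau+Y/2$. Every point with $0\le y\le y_1$ then satisfies $(1-\vartheta)u_z<E<u_z$. Its $n$-th image is negative. By \eqref{eq:G} and \eqref{eq:nonexp}, the modulus of this image is
\[
\lesssim\vartheta D(\ba-a)\lesssim\vartheta\xi^{-3}\chi(a)\le\vartheta\xi^{-3}e^{23/\eta}\chi(y_1),
\]
where we used $y_1\ge(1-22\eta)\ba$ and $\eta/\xi=1/\eta$. The modulus is thus less than $\chi(y_1)$, and $(c-Y/2,c)\subset\T$. This interval contains a window of height $1/\vartheta$ with $2^{-l}\asymp\min(1,Y/\tau)$, which completes the proof.
\end{proof}

\subsection{Summation over scales}

A typical parameter lies in windows about as often as it lies near them. The precise statement follows, and it is proved in Appendix~\ref{sec:appendix}.

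\begin{lemma}\label{lem:lln}
Let $B_{m,l}(d)=2^{-l}\sum q_W$, where the sum is over the windows of generation $m+l$ contained in $[d-2^{2-m},d+2^{2-m}]$. For almost every $d$ there is $C(d)$ such that, for all $N$ and $l$,
\[
\sum_{5\le m\le N}B_{m,l}(d)\lesssim\sum_{5\le j\le N}\pi_j(d)+C(d)(l+1)^2.
\]
\end{lemma}

\begin{proposition}\label{prop:typical}
For almost every $d\in\D$, the left cuts with $|z|\ge\delta$ satisfy
\[
\sum_{\text{\rm open, not expanding}}t\ \lesssim\ \sum p+O(1).
\]
\end{proposition}

\begin{proof}
If $d\in\T$, the left side is bounded. Otherwise we discard the finitely many flat cuts, and choose $N$ so that the youngest remaining cut on the left side of the inequality has age in $(2^{-N},2^{1-N}]$. Different cuts have different birth parameters, so Proposition~\ref{prop:charge} charges them to different windows. By Lemma~\ref{lem:lln}, their sum is
\[
\lesssim\sum_l\varpi_l\sum_{5\le m\le N}B_{m,l}(d)\lesssim\sum_{5\le j\le N}\pi_j(d)+O(1).
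\]
Since $d\notin\T$, the number $\pi_j(d)$ is at most the total penalty of the cuts with age in $(2^{-j-1},2^{-j}]$. For $j\le N-2$, these cuts are older than the one that defines $N$, so they satisfy $|z|\ge\delta$. The last two terms are bounded by Lemma~\ref{lem:overlap}.
\end{proof}

\section{Hyperbolicity and the statistics of MMOs}\label{sec:proof}

It remains to connect property {\bf(N)} with hyperbolicity. We use Ma\~n\'e's theorem \cite{Mane,dMvS}: a compact invariant set of a $C^2$ interval map is uniformly expanding if it contains no critical point and all its periodic orbits are hyperbolic repelling.

\begin{proposition}\label{prop:hyp}
Let $d\in\D$. Assume that the orbits of $\alpha$ and $\beta$ do not hit $0$, that no periodic orbit in $[\beta,\alpha]$ has multiplier one, and that there are finitely many flat cuts on each side. If {\bf(N)} fails, then $f_d$ is hyperbolic.
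\end{proposition}

\begin{proof}
Choose a very small $\delta$ such that $\ell(z)>\xi^{-2}\delta$ for all nodes whose orbit avoids $(-\delta,\delta)$. Let $J=(-2\delta,2\delta)$ and $y_\delta=\alpha-f(-2\delta)$. Consider an orbit $x_0,x_1,\dots$ that starts in $J$, first returns to $J$ at time $n$, and does not converge to a periodic orbit. We claim that
\begin{equation}\label{eq:return}
Df^n(x_0)>2.
\end{equation}

Starting from $\zeta_n=0$, pull back the discontinuity along this orbit: let $\zeta_j$ be the preimage of $\zeta_{j+1}$ on the side of $x_j$. We stop at the first $j\ge1$ for which this preimage does not exist or lies in $(-\delta,\delta)$. If there is no such $j$, we set $j=0$. By symmetry we may assume that $x_j<0$. Since $\delta$ is small, $\zeta=\zeta_{j+1}$ is a node, of order $n'=n-j-1$, and $\ell(\zeta)>\xi^{-2}\delta$.

Put $D=Df^{n'}(\zeta)$, $h=h(\zeta)$ and $\rho=|x_{j+1}-\zeta|$. Concavity gives $Df^{n'}(x)\ge D(1+|x-\zeta|/h)^{-2}$ on $T(\zeta)$. Hence $2\delta>|x_n|\ge D\rho/(1+\rho/h)$, and it follows that
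\[
D\rho\le4\delta,\qquad Df^{n'}(x_{j+1})\ge D/2.
\]
If $j\ge1$, then $x_{j+1}\le f(-2\delta)$ and $\zeta>f(-\delta)$, so $\rho\gtrsim\xi y_\delta$. If $j=0$, then $Df^n(x_0)\gtrsim D\xi y_\delta/\delta$. Thus, if \eqref{eq:return} fails, we have $Dy_\delta\lesssim\delta/\xi$ in both cases. The number $y=y_\delta+\rho$ then satisfies
\[
|\alpha-\zeta|\le y,\qquad \alpha-x_{j+1}\le y,\qquad Dy\lesssim\delta/\xi,\qquad h\gtrsim y/\xi.
\]
Also $\chi((1+\eta/2)y)\ge\xi^{-10}\delta$, by \eqref{eq:chi} at $y_\delta$.

By assumption $\zeta\ne\alpha$. Suppose that $\zeta>\alpha$. Within distance $h/2$ of $\zeta$, concavity gives $Df^{n'}\le4D$. So $f^{n'+1}$ maps $[-\chi(2y),0)$ into a compact subset of itself. This interval contains $x_j$, and the orbit would converge to a periodic orbit. Suppose now that $\zeta<\alpha$. Then $\zeta$ is the image of a left cut with $a\le y$ and $\ba,r\gtrsim y/\xi$. By \eqref{eq:gap}, $a_c\ge2y$, so this cut is flat. It has $\sigma\ge1$ and $D=O(\delta^{1-\xi})$. For small $\delta$, it is therefore neither one of the finitely many flat cuts nor one of the cuts set aside because $a$ is large. This contradiction proves \eqref{eq:return}.

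Let $\Lambda$ be the compact set of points of $[\beta,\alpha]$ outside the basins of the attracting periodic orbits. Every $x\in\Lambda$ has a neighborhood on which $Df^n>2$, wherever defined, for some $n$. This is clear if $x$ lands on $0$ or on a repelling periodic orbit. It follows from \eqref{eq:return} if the orbit of $x$ visits $J$ infinitely often. In the remaining case it follows from Ma\~n\'e's theorem, after changing $f$ in $J$ into a smooth map.

Finitely many of these neighborhoods cover $\Lambda$, so $Df^N>2$ on $\Lambda$ for some $N$. The rest of $[\beta,\alpha]$ is compact, and it is covered by finitely many basins. Every attracting periodic orbit meets this remaining set, since it contains a point at which $Df^n\le1$ for all $n$. Hence there are finitely many such orbits.
\end{proof}

\begin{proof}{\it of Theorem~\ref{thm:main}.}
The assumptions of Proposition~\ref{prop:hyp} hold for almost every $d$. The orbits of $\alpha$ and $\beta$ hit $0$ for countably many $d$, by monotonicity. The periodic points with a given itinerary that uses a moving branch lie on smooth graphs $d=d(x)$. The multiplier is one only at the critical points of these graphs, so Sard's theorem applies. The other periodic points are fixed points covered by {\bf(L3)}. Flat cuts are handled by Lemma~\ref{lem:flat}.

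Take such a $d$ for which Proposition~\ref{prop:typical} also holds on both sides. If {\bf(N)} held, then Propositions~\ref{prop:budget} and~\ref{prop:typical} would give
\[
\tfrac35\xi L\le C\,\xi L/K+O(1)\qquad(L\to\infty),
\]
with $C$ universal. Since $K\to\infty$ as $\xi\to0$, this is impossible for $\xi\le\xi_0$. Hence $f_d$ is hyperbolic. Every hyperbolic map admits a finite cover as in the last paragraph of the preceding proof. Such a cover persists under small changes of $d$, so hyperbolicity is an open condition.

For the second assertion we use the following result \cite{HK,Rychlik}. Let $H$ be an interval map with finitely many monotone $C^1$ branches, with $\inf|H'|>1$ and with $1/|H'|$ of bounded variation. Then $H$ has finitely many ergodic absolutely continuous invariant probability measures. Their densities have bounded variation, and almost every orbit enters the set where one of these densities is positive.

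By concavity, $\{Df^N>2\}$ is a finite union of intervals, on which $1/Df^N$ has bounded variation. Let $H=f^N$ there. Send the remaining intervals, by expanding affine maps, into an auxiliary invariant interval on which $H$ is a doubling map. The orbits in $\Lambda$ are unaffected. After averaging over $N$ iterates, we find that almost every point of $\Lambda$ is typical for an ergodic $f$-invariant density of bounded variation. Such a density is positive on an interval contained in $\Lambda$. The images of this interval grow until one of them contains $0$. The density is thus positive almost everywhere near $0$, which proves uniqueness. Its Lyapunov exponent is at least $(\log2)/N$.
\end{proof}

\begin{proof}{\it of Theorem~\ref{thm:neuron}.}
The passage map near a hyperbolic saddle of a smooth family of planar vector fields has the form $x\mapsto x^\xi(A+Q(x))$. Here $A>0$, and $x^jQ^{(j)}(x)\to0$ as $x\to0^+$ for $0\le j\le3$, locally uniformly in the parameters \cite{MV,Mourtada}. The passage time is $O(1+|\log x|)$. The transition from a section $\{v=\text{const}\}$ beyond the saddle to $v=+\infty$ is a smooth increasing diffeomorphism, because $dw/dv$ and its derivatives in $w$ and $I$ are integrable in $v$. Hence \eqref{eq:neuronmap} satisfies {\bf(L1)}. It satisfies {\bf(L3)} with $\kappa_-=1$ and $\kappa_+=0$, and $\xi\le\xi_0$ by \eqref{eq:index}.

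Under the assumption of item 1, Theorem~\ref{thm:main} applies. The frequencies of blocks are Birkhoff averages of indicator functions of intervals. For an attractor with invariant measure $\mathsf m$, the firing rate is $\mathsf m(w<w_1)$ divided by the mean return time to $\Sigma$. In the chaotic case this mean is finite, because the density is bounded. Almost every orbit outside the periodic basins enters the set where the density is positive, so the ergodic theorem applies to it.

For item 2, the same expansion shows that $S\varphi$ and $SP$ are asymptotic to $(1-\xi^2)/(2(w-w_1)^2)$. They are therefore positive within a distance of $w_1$ that is uniform for $I$ near $I_0$. As $I\to I_0$ we have $w_1-\beta\to0$. Since $P(w_1+x)=\beta+x^\xi(A+Q(x))$ with $\xi<1$, the first fixed point $\bar w$ of $P$ also satisfies $\bar w-w_1\to0$. So $[\beta,\bar w]$ lies in the interior of the region of positivity.
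\end{proof}

\section{Discussion}\label{sec:disc}

Under our hypotheses, the two explanations offered in \cite{RSTV} for the rotation numbers seen in simulations are exhaustive. For almost every reset increment, the mean number of small oscillations per spike takes only finitely many values on a set of initial conditions of full measure, however large the rotation interval is. At most one of these values comes from a chaotic attractor. In contrast with the quadratic family, this attractor is uniformly expanding. Cantor attractors, neutral orbits and infinite families of stable patterns are all confined to a relatively closed null set of parameters.

The result does not cover the whole model, for three reasons. First, we have not computed $\xi_0$. The proof requires $\log(1/\xi)$ to exceed a universal constant, so the value it yields is very small, and we make no claim about the numerical examples of \cite{RSTV}. Items 1 and 2 of Lemma~\ref{lem:loss} hold for all $\xi<1$. To reach that range by the present method, one would need Proposition~\ref{prop:typical} with a much sharper constant. Second, the sign of the Schwarzian derivative remains an assumption away from saddle loops. It is essential in Lemma~\ref{lem:drift}, which compares two parameters along orbits of unbounded distortion. Third, if the invariant interval contains the turning point $w^*$, then orbits no longer depend monotonically on $d$. In that regime one expects nonuniformly expanding chaos for a set of parameters of positive measure, as in \cite{LT}, so that the conclusion itself would have to be weakened.

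\appendix
\section{Proof of Lemma~\ref{lem:lln}}\label{sec:appendix}

We use the dyadic grid and its translate by $1/3$. The endpoints of their intervals of length $2^{-j}$, $j\ge0$, are at least $2^{-j}/3$ apart. Hence $[d-2^{2-m},d+2^{2-m}]$ lies in an interval of length $2^{5-m}$ of one of the two grids. Fix a grid, work in one of its unit intervals, and let $\mathcal F_j$ be generated by its intervals of length $2^{-j}$.

Replace each window of generation $j$ by an interval of the grid of half its length contained in it. This turns $\pi_j$ into an $\mathcal F_{j+2}$-measurable function $\tilde\pi_j$ with $0\le\tilde\pi_j\le\pi_j\le M$, where $M$ comes from Lemma~\ref{lem:overlap}. The number $B_{m,l}$ is at most a universal multiple of the sum, over the two grids, of $\mathbb E(\tilde\pi_{m+l}\mid\mathcal F_{m-5})$.

If $0\le Z\le M$, then $\mathbb E\,e^{-Z/M}\le e^{-\mathbb EZ/(2M)}$, and the same is true of conditional expectations. Let $m$ run through a residue class modulo $l+7$. Then
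\[
\exp\Big(\frac1M\sum_{m\le N}\Big[\tfrac12\mathbb E(\tilde\pi_{m+l}\mid\mathcal F_{m-5})-\tilde\pi_{m+l}\Big]\Big)
\]
is a nonnegative supermartingale starting from $1$. Its supremum over $N$ exceeds $e^{\lambda+l}$ on a set of measure at most $e^{-\lambda-l}$. Since $\sum_l(l+7)e^{-l}<\infty$, almost every $d$ admits one value $\lambda=\lambda(d)$ for which this happens for no $l$ and no residue class. Summing over the classes gives
\[
\sum_{5\le m\le N}\mathbb E(\tilde\pi_{m+l}\mid\mathcal F_{m-5})\le2\sum_{5\le j\le N}\pi_j+2Ml+2M(l+7)(\lambda+l),
\]
which proves the lemma. \hfill$\Box$

\end{document}
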